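\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Gaif}{\mathsf{Gaif}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\AW}{\mathsf{AW}[*]}
\newcommand{\cont}{\mathfrak{c}}

\title[The sparsity dichotomy for monotone classes]{A short proof of the sparsity dichotomy for monotone classes of relational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03C13, 03C45 Secondary: 05C75, 68Q27}
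\keywords{Stability, NIP, nowhere density, model-checking}

\begin{document}

\begin{abstract}
Braunfeld, Dawar, Eleftheriadis and Papadopoulos showed that, for a monotone class of relational structures, NIP, stability, their monadic variants and tractability of first-order model-checking all amount to nowhere density of the Gaifman graphs. We give a short proof. Delete an elementary substructure from a model and consider the components that remain. If each has countably many neighbours, counting types gives monadic stability. Otherwise, one use of the $\Delta$-system lemma produces a finite gadget from which all graphs can be built and then recovered without parameters. Beyond textbook facts, the only result we quote is the algorithm of Grohe, Kreutzer and Siebertz, which is needed for tractability alone.
\end{abstract}

\maketitle

\section{Introduction}

Stability and NIP are two of the main dividing lines in Shelah's classification of first-order theories~\cite{She78}. Nowhere density, due to Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NOdM11}, plays a similar part for classes of sparse graphs. It also has an algorithmic meaning: first-order model-checking is fixed-parameter tractable on nowhere dense classes~\cite{GKS17}, and is hard on the remaining monotone classes of graphs (see~\cite{KD09,GKS17}).

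Building on work of Podewski and Ziegler~\cite{PZ78}, Adler and Adler~\cite{AA14} observed that these dividing lines coincide for monotone classes of graphs. They asked whether the same happens in higher arity. Braunfeld, Dawar, Eleftheriadis and Papadopoulos~\cite{BDEP23} answered with the theorem below, in which $\Gaif(\C)$ is the class of Gaifman graphs of members of $\C$.

\begin{theorem}[\cite{BDEP23}]\label{th:main}
For a monotone class $\C$ of structures in a finite relational language, the following conditions are equivalent:
\begin{enumerate}
\item $\C$ is NIP;
\item $\C$ is monadically NIP;
\item $\C$ is stable;
\item $\C$ is monadically stable;
\item $\Gaif(\C)$ is nowhere dense;
\item (assuming $\AW\neq\FPT$) model-checking on $\C$ is fixed-parameter tractable.
\end{enumerate}
\end{theorem}

As in~\cite{BDEP23}, the implication $(5)\Rightarrow(6)$ is quoted from~\cite{GKS17}. It carries a proviso about uniformity, which we spell out in Section~\ref{subsec:mc}. Everything else is proved here.

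The original proof applies three Ramsey theorems to put a so-called path formula into normal form. It also relies on two theorems of Braunfeld and Laskowski~\cite{BL22}, one giving the equivalence of (1)--(4) and one supplying pre-coding configurations. Przybyszewski and Toru\'nczyk~\cite{PT25} later found a simpler way to relate nowhere density to the monadic conditions. They combine the theorem of Podewski and Ziegler with a Ramsey argument and a result of Dvo\v{r}\'ak~\cite{Dvo18}; see also~\cite{BLNOS26}. Their characterisation does not cover (1), (3) or (6).

Our proof uses none of these results. It passes through one intermediate condition: for some models $N\preceq M$ of the theory of $\C$, a component of $\Gaif(M)-N$ has uncountably many neighbours in $N$. Somewhere density implies this condition, and so does the failure of monadic stability. In turn, the condition yields a finite \emph{gadget}, copies of which can be glued along any bipartite graph. A single decoding lemma for gadgets then gives both the independence property and hardness.

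Several ingredients have precedents. The glued structures, and the use of pendant edges to mark vertices by their degree, appear in a more constrained form in~\cite{BDEP23}. Proving stability by separating a sparse graph into components goes back to~\cite{PZ78}. Ivanov~\cite{Iva93} described forking in such graphs by components, and this was extended in~\cite{PT25} to relational structures over elementary substructures. Copying a configuration into an elementary substructure is a standard device; for its use on monadically stable graphs see~\cite{Flip23}. Our contribution is the extraction of the gadget (Lemma~\ref{lem:extract}), which serves both directions of the theorem, and a decoding that needs neither a normal form nor parameters (Lemma~\ref{lem:decode}).

Section~\ref{sec:prelim} fixes terminology and Section~\ref{sec:gadgets} introduces gadgets. We prove $(1)\Rightarrow(5)$ in Section~\ref{sec:ip}, $(6)\Rightarrow(5)$ in Section~\ref{sec:hard}, and $(5)\Rightarrow(4)$ in Section~\ref{sec:stable}, where the proof of Theorem~\ref{th:main} is assembled.

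\section{Preliminaries}\label{sec:prelim}

We fix a finite relational language $\L$ and a class $\C$ of $\L$-structures, closed under isomorphism. Its members may be infinite. The set of sentences true in all of them is $\Th(\C)$. Our reference for model theory is~\cite{Hod93}.

\subsection{Graphs and relational structures}

A \emph{fact} of a structure $M$ is an atomic statement $R(\bar a)$, with $R\in\L$, that holds in $M$. A \emph{weak substructure} is obtained by deleting elements and facts, and $\C$ is \emph{monotone} if it contains the weak substructures of its members.

In the \emph{Gaifman graph} $\Gaif(M)$, two distinct elements are adjacent when they occur in a common fact. Adjacency is first-order definable because $\L$ is finite. Paths, neighbours and components in $M$ always refer to this graph, and $M-S$ denotes the graph left after deleting a set $S$ of vertices.

The \emph{$r$-subdivision} $G^r$ of a graph $G$ has $r$ new vertices placed on each edge. A class of graphs is \emph{somewhere dense} if, for some $r$, every $K_n^r$ is a subgraph of one of its members. Otherwise it is \emph{nowhere dense}. It is \emph{effectively} nowhere dense if an $n$ for which $K_n^r$ is excluded can be computed from $r$. A bipartite graph $G=(U,V;E)$, with $E\subseteq U\times V$, is finite and non-empty unless we say otherwise.

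\subsection{Stability and NIP}

A formula $\phi(\bar x,\bar y)$ \emph{encodes} a bipartite graph $(U,V;E)$ in $M$ if there are tuples $(\bar a_u)_{u\in U}$ and $(\bar b_v)_{v\in V}$ such that $M\models\phi(\bar a_u,\bar b_v)$ exactly when $(u,v)\in E$. It has the \emph{independence property} (IP) in $\C$ if it encodes each bipartite graph in some member of $\C$. It has the \emph{order property} in $\C$ if it does so for each of the graphs $([n],[n];<)$.

The class $\C$ is \emph{NIP} if no formula has IP in it, and \emph{stable} if no formula has the order property in it. It is \emph{monadically} NIP, or \emph{monadically} stable, if the corresponding property holds however its members are expanded by unary predicates.

\subsection{Model-checking}\label{subsec:mc}

Model-checking on $\C$ is the problem of deciding $M\models\phi$ for a finite $M\in\C$ and a first-order sentence $\phi$. It is \emph{non-uniformly} fixed-parameter tractable if there is a constant $c$ such that each $\phi$ can be decided in time $O(|M|^c)$. It is \emph{uniformly} so if one algorithm achieves time $f(|\phi|)\cdot|M|^c$ with $f$ computable.

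On the class of all graphs the problem is $\AW$-complete (see~\cite{FG06}), so the hypothesis $\AW\neq\FPT$ says that it is not fixed-parameter tractable there. The hypothesis and condition (6) are to be read in the same sense. We prove $(6)\Rightarrow(5)$ in both senses. The converse is the following theorem, whose form for relational structures is also treated in~\cite[Section~9]{GS26}.

\begin{theorem}[Grohe, Kreutzer, Siebertz~\cite{GKS17}]\label{th:gks}
If $\Gaif(\C)$ is nowhere dense, then model-checking on $\C$ is non-uniformly fixed-parameter tractable. If $\Gaif(\C)$ is effectively nowhere dense, then it is uniformly fixed-parameter tractable.
\end{theorem}

Thus Theorem~\ref{th:main} holds as it stands in the non-uniform sense. In the uniform sense, which is the one defined in~\cite{BDEP23}, the implication $(5)\Rightarrow(6)$ needs effective nowhere density. No proof can avoid this proviso, as Remark~\ref{rem:uniform} shows.

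\subsection{Standard tools}

Besides compactness and the L\"owenheim--Skolem theorem, we use three textbook facts. We write $\cont=2^{\aleph_0}$.

\begin{fact}[$\Delta$-system lemma, {\cite[Chapter 9]{Jec03}}]\label{f:delta}
For every uncountable family $(F_i)_{i\in I}$ of finite sets, there are an uncountable $J\subseteq I$ and a finite set $S$ such that $F_i\cap F_j=S$ for all distinct $i,j\in J$.
\end{fact}

\begin{fact}[{\cite[Chapter II]{She78}, \cite[Section 6.7]{Hod93}}]\label{f:types}
If a formula has the order property in a structure for a countable language, then some elementarily equivalent structure $N$ of size $\cont$ has more than $\cont$ complete $1$-types over $N$.
\end{fact}

\begin{fact}[{\cite[Chapter 10]{Hod93}}]\label{f:big}
Every structure $N$ has an elementary extension $M$ that realises all $1$-types over $N$ and has the following property. If $S\subseteq M$ is countable and $\tp(b/S)=\tp(c/S)$, then some automorphism of $M$ fixes $S$ pointwise and sends $b$ to $c$.
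\end{fact}

\section{Gadgets}\label{sec:gadgets}

We begin with the analogue, in higher arity, of a subdivided edge.

\begin{definition}[Gadget]
A \emph{gadget} is a finite $\L$-structure $T$, partitioned into sets $P,X,Y,Z$ with $X$ and $Y$ non-empty, in which any two elements are joined by a path whose inner vertices all lie in $Z$.

For a bipartite graph $G=(U,V;E)$, the structure $T[G]$ has domain
\[
P\;\sqcup\;(U\times X)\;\sqcup\;(V\times Y)\;\sqcup\;(E\times Z).
\]
Each edge $e=(u,v)$ determines a \emph{copy} of $T$ in this domain, through the map
\[
p\mapsto p,\qquad x\mapsto(u,x),\qquad y\mapsto(v,y),\qquad z\mapsto(e,z).
\]
The facts of $T[G]$ are those of the copies. The \emph{bag} of $u\in U$ is $B_u=\{u\}\times X$, and the bag of $v\in V$ is $B_v=\{v\}\times Y$.
\end{definition}

For example, if $T$ is a graph path whose two ends form $X$ and $Y$, and $P=\emptyset$, then $T[G]$ is a subdivision of $G$. In general $P$ is shared by all copies and creates shortcuts between them. We avoid these by walking only through elements of small degree.

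Fix a gadget $T$ and let $t=|T|$. Call an element of a structure \emph{heavy} if it has at least $t$ neighbours, and \emph{light} otherwise. Two heavy elements, possibly equal, are \emph{linked} if they are joined by a path with at most $t$ vertices whose inner vertices are light. Being linked is expressed by a formula $\lambda(x,y)$ without parameters. Finally, let $G^+$ be the bipartite graph obtained by attaching $t$ pendant vertices to each vertex of $G$.

\begin{lemma}\label{lem:decode}
For every bipartite graph $G$, the following hold in $T[G^+]$.
\begin{enumerate}
\item[(a)] The heavy elements are those of $P$ and of the bags $B_w$ with $w\in G$.
\item[(b)] Each element of $P$ is linked to every heavy element.
\item[(c)] For $w,w'\in G$, an element of $B_w$ is linked to an element of $B_{w'}$ if, and only if, $w$ and $w'$ are equal or adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
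An element not listed in (a) lies in only one copy of $T$, so it is light. Now let $a\in P\cup B_w$ with $w\in G$; by symmetry, assume $w\in U$. The pendant edges at $w$ give $t$ copies of $T$ that contain $a$ and are disjoint outside $P\cup B_w$. In each of them there is a path from $a$ to the image of $Y$ with inner vertices in the image of $Z$. Its second vertex is a neighbour of $a$ outside $P\cup B_w$. Hence $a$ is heavy, proving (a).

For (b) and (c), it suffices to show that two heavy elements are linked exactly when they lie in a common copy. If they do, the definition of a gadget provides the required path. Conversely, take a path whose inner vertices are light. Each of its edges lies in a copy, and each inner vertex lies in only one copy. So the whole path lies in one copy.
\end{proof}

\section{From somewhere density to IP}\label{sec:ip}

The rest of the proof is organised around the following condition. The two lemmas after it do not assume monotonicity.

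\begin{definition}[Boundary]
Let $N\preceq M$, and let $D$ be a component of $M-N$. The \emph{boundary} $\partial D$ is the set of elements of $N$ that have a neighbour in $D$. We say that $\C$ \emph{has a large boundary} if $\partial D$ is uncountable for some such $N$, $M$ and $D$ with $M\models\Th(\C)$.
\end{definition}

\begin{lemma}\label{lem:dense}
If $\Gaif(\C)$ is somewhere dense, then $\C$ has a large boundary.
\end{lemma}

\begin{proof}
By compactness, there are $r\in\N$ and $M\models\Th(\C)$ such that $\Gaif(M)$ contains the $r$-subdivision of the complete bipartite graph with sides $A$ and $B$, where $|A|=\aleph_1$ and $|B|=\aleph_2$. Choose $N\preceq M$ of size $\aleph_1$ containing $A$.

For $b\in B$, consider the connected set formed by $b$ and the inner vertices of the subdivided edges at $b$. These $\aleph_2$ sets are pairwise disjoint, so one of them misses $N$. The component of $M-N$ containing it has all of $A$ in its boundary.
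\end{proof}

The next lemma is the main step. The $\Delta$-system lemma supplies a star of gadgets, and elementarity duplicates the centre of the star.

\begin{lemma}\label{lem:extract}
If $\C$ has a large boundary, then there is a gadget $T$ such that, for every bipartite graph $G$, the structure $T[G]$ is a weak substructure of a member of $\C$.
\end{lemma}

\begin{proof}
Let $N\preceq M$ and $D$ witness the hypothesis, and fix $b\in D$. For each $a\in\partial D$, choose a path from $b$ to $a$ whose vertices other than $a$ lie in $D$. For each edge of this path, choose a fact containing both of its ends. Let $F_a$ be the finite set of elements occurring in these facts. Fact~\ref{f:delta} gives an uncountable $A\subseteq\partial D$ such that the sets $F_a$, for $a\in A$, pairwise intersect in the same finite set $S$. Note that $b\in S$. Discarding finitely many elements of $A$, we may assume $A\cap S=\emptyset$.

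For $a\in A$, let $Q_a$ be the final segment of the chosen path, starting at its last vertex in $S$. Let $T_a$ consist of the facts chosen for the edges of $Q_a$, together with their elements. Partition $T_a$ as follows:
\[
\begin{array}{c|cc}
 & \text{in } N & \text{not in } N\\ \hline
\text{in } S & P_a & X_a\\
\text{not in } S & Y_a & Z_a
\end{array}
\]
Then $Q_a$ starts in $X_a$, ends in $Y_a$, and has its inner vertices in $Z_a$. If $Q_a$ is a single edge, then $\Gaif(T_a)$ is complete. Otherwise the inner vertices of $Q_a$ form a connected subset of $Z_a$ that meets every fact of $T_a$. In both cases $T_a$ is a gadget.

Up to isomorphisms that respect the partition and fix the elements in $S$, there are only countably many possibilities for $T_a$. So infinitely many of the $T_a$ are copies of one gadget $T$, with the same parts $P$ and $X$. Their remaining parts are pairwise disjoint. Hence, for any $n$, the union of $n$ of them is a copy of $T[K_{1,n}]$.

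Let $\bar c$ list the elements of this union that lie in $N$, namely $P$ and the $n$ copies of $Y$. Let $\bar d$ list the others, namely $X$ and the $n$ copies of $Z$. Let $\theta(\bar c,\bar d)$ be the conjunction of the facts of the union and the inequalities between its elements. Since $\bar d$ avoids $N$, for every finite $F\subseteq N$ we have
\[
M\models\exists\bar z\,\bigl(\theta(\bar c,\bar z)\wedge\text{``$\bar z$ avoids $F$''}\bigr).
\]
As $N\preceq M$, the same holds in $N$. Applying this $n$ times, we obtain pairwise disjoint tuples $\bar d_1,\dots,\bar d_n$ in $N$ with $N\models\theta(\bar c,\bar d_i)$. Together with $\bar c$ and the facts listed in $\theta$, they form a copy of $T[K_{n,n}]$.

Every $T[G]$ is a weak substructure of some $T[K_{n,n}]$, and hence, up to isomorphism, of $N$. This is expressed by an existential sentence. Since $N\models\Th(\C)$, that sentence holds in some member of $\C$.
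\end{proof}

\begin{theorem}\label{th:ip}
Suppose that $\C$ is monotone and $\Gaif(\C)$ is somewhere dense. Then there is a gadget $T$ with $T[G]\in\C$ for every bipartite graph $G$, and the associated formula $\lambda(x,y)$ has IP in $\C$.
\end{theorem}

\begin{proof}
The gadget comes from Lemmas~\ref{lem:dense} and~\ref{lem:extract} and monotonicity. Given $G$, pick one element from the bag of each of its vertices. By Lemma~\ref{lem:decode}(c), these elements witness that $\lambda$ encodes $G$ in $T[G^+]\in\C$.
\end{proof}

\section{Intractability}\label{sec:hard}

Lemma~\ref{lem:decode} also lets us define the set $P$ and the partition into bags, which is all that a reduction requires.

\begin{theorem}\label{th:hard}
Suppose that $\C$ is monotone and $\Gaif(\C)$ is somewhere dense. Then there are polynomial-time maps $H\mapsto M_H\in\C$ and $\phi\mapsto\phi^*$ such that, for all finite graphs $H$ with at least two vertices and all sentences $\phi$ about graphs,
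\[
H\models\phi\quad\text{if, and only if,}\quad M_H\models\phi^*.
\]
In particular, model-checking on $\C$ is $\AW$-hard.
\end{theorem}

\begin{proof}
Let $G$ be the bipartite graph obtained from $H$ by subdividing each edge once and attaching three pendant vertices to each original vertex. Then $H$ is definable in $G$: its vertices are those of degree at least three, and two of them are adjacent when they have a common neighbour.

Both sides of $G$ have at least two vertices, so no vertex is adjacent to all the others. Moreover, distinct vertices have distinct closed neighbourhoods, since in a bipartite graph only the ends of an isolated edge can violate this.

Let $T$ be the gadget of Theorem~\ref{th:ip} and put $M_H=T[G^+]\in\C$. As $T$ is fixed, $M_H$ is computable in polynomial time. Let $W$ be the set of heavy elements that are not linked to all heavy elements. For $x,y\in W$, write $x\sim y$ if $x$ and $y$ are linked to the same elements. By Lemma~\ref{lem:decode} and the previous paragraph, $W$ is the union of the bags $B_w$ with $w\in G$, and these bags are the classes of $\sim$. Two distinct bags are linked exactly when their vertices are adjacent in $G$.

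To obtain $\phi^*$, first translate $\phi$ into a sentence about $G$. Then replace equality by $\sim$, replace adjacency by $\lambda(x,y)\wedge x\not\sim y$, and restrict the quantifiers to $W$.
\end{proof}

The following remark is not needed for Theorem~\ref{th:main}. It justifies the proviso in Section~\ref{subsec:mc}.

\begin{remark}\label{rem:uniform}
If $\AW\neq\FPT$, then (5) does not imply the uniform version of (6). Let $g\colon\N\to\N$ be non-decreasing and eventually larger than every computable function. Let $\C$ consist of the weak substructures of the graphs $H^r$ with $|H|\le g(r)$. If $n\ge4$ and $K_n^s$ is a subgraph of such an $H^r$, then $r\le s$ and $n\le|H|\le g(s)$. So $\Gaif(\C)$ is nowhere dense.

Suppose that model-checking on $\C$ takes time $f(|\phi|)\cdot|M|^c$ with $f$ computable. Given an arbitrary graph and a sentence $\phi$, attach three pendant vertices to each vertex, obtaining a graph $H$ with $n$ vertices. The given graph is definable in $H^r$ by degrees and distances. So $\phi$ translates into a sentence $\phi_r$ about $H^r$, in time polynomial in $r+|\phi|$.

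Let $F(r)$ be a computable bound on $f(|\phi_r|)$ for $|\phi|\le r$. By running the computation of $F(0),F(1),\dots$ in unary for $n$ steps, we get a non-decreasing, unbounded function $\rho(n)\le n$, computable in time polynomial in $n$, with $F(\rho(n))\le n$ for large $n$. The function $h(r)=\max\{n:\rho(n)\le r\}$ is computable, so $n\le h(\rho(n))\le g(\rho(n))$ for large $n$. Thus $H^{\rho(n)}\in\C$ for large $n$. If also $|\phi|\le\rho(n)$, the assumed algorithm decides the instance in polynomial time. In the remaining cases $n$ is bounded by a computable function of $|\phi|$, and brute force suffices. Hence $\AW=\FPT$.
\end{remark}

\section{From instability to somewhere density}\label{sec:stable}

It remains to see that countable boundaries leave room for only few types. Monotonicity is not needed for the next two results.

\begin{lemma}\label{lem:count}
If $\C$ is not monadically stable, then $\C$ has a large boundary.
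\end{lemma}

\begin{proof}
Some formula has the order property in an expansion $\C'$ of $\C$ by unary predicates, and we may keep only the finitely many predicates that it mentions. By compactness and Fact~\ref{f:types}, there is $N\models\Th(\C')$ of size $\cont$ with more than $\cont$ complete $1$-types over $N$. Take $M\succeq N$ as in Fact~\ref{f:big}. The $\L$-reducts of $N$ and $M$ are an elementary pair of models of $\Th(\C)$, and unary predicates do not affect Gaifman graphs. So it suffices to show that some component of $M-N$ has an uncountable boundary. Suppose not.

For $b\in M\setminus N$, let $D_b$ be its component in $M-N$. We claim that $\tp(b/N)$ is determined by the set $S=\partial D_b$ and the type $\tp(b/S)$. Indeed, let $c\in M\setminus N$ have the same data. Choose an automorphism $\sigma$ of $M$ that fixes $S$ pointwise and sends $b$ to $c$. Both $D_b$ and $D_c$ are components of $M-S$, so $\sigma(D_b)=D_c$. Let $\tau$ be the permutation of $M$ that equals $\sigma$ on $D_b$, equals $\sigma^{-1}$ on $D_c$ if $D_c\neq D_b$, and is the identity elsewhere.

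Every fact of $M$, including those of the new predicates, lies within $D_b\cup S$, within $D_c\cup S$, or within the complement of $D_b\cup D_c$. On each of these three sets, $\tau$ and $\tau^{-1}$ agree with automorphisms of $M$. Hence $\tau$ is an automorphism. It fixes $N$ pointwise and sends $b$ to $c$, which proves the claim.

There are $\cont^{\aleph_0}=\cont$ countable subsets of $N$, and at most $\cont$ types over each. The elements of $N$ account for a further $\cont$ types. So $M$ realises at most $\cont$ types over $N$, a contradiction.
\end{proof}

\begin{theorem}\label{th:stable}
If $\Gaif(\C)$ is nowhere dense, then $\C$ is monadically stable.
\end{theorem}

\begin{proof}
Suppose that $\C$ is not monadically stable, and let $T$ be the gadget given by Lemmas~\ref{lem:count} and~\ref{lem:extract}. Fix a path in $T$ from $X$ to $Y$ whose inner vertices lie in $Z$, and let $r$ be their number. The copies of this path form a subgraph $G^r$ of $\Gaif(T[G])$. Taking $G=K_n^1$, we find $K_n^{2r+1}$ as a subgraph of a member of $\Gaif(\C)$, for every $n$.
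\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The implications $(4)\Rightarrow(2)\Rightarrow(1)$ and $(4)\Rightarrow(3)\Rightarrow(1)$ are immediate from the definitions. Theorem~\ref{th:ip} gives $(1)\Rightarrow(5)$, and Theorem~\ref{th:stable} gives $(5)\Rightarrow(4)$. Finally, $(6)\Rightarrow(5)$ follows from Theorem~\ref{th:hard}, and $(5)\Rightarrow(6)$ is Theorem~\ref{th:gks}.
\end{proof}

\section{Conclusion}

Monotonicity was used only once, to place $T[G]$ in $\C$, and less would do. Call the set of entries of a fact a \emph{hyperedge}. Suppose only that $\C$ is closed under induced substructures and under deleting all facts on a hyperedge at once. In the proof of Lemma~\ref{lem:extract}, put into $T_a$ all facts of $M$ on the hyperedges of the chosen facts. Let $\theta$, and the final existential sentence, also say that these hyperedges carry no other facts. Then $T[G]$ arises from a member of $\C$ by the permitted deletions, and nothing else changes. So Theorem~\ref{th:main} also covers undirected graphs and hypergraphs of bounded rank that are closed under deleting vertices and edges, an extension proposed in the conclusion of~\cite{BDEP23}.

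The price of working with uncountable models is that the argument gives no explicit bounds. The finitary proof in~\cite{BDEP23} also shows that an effectively NIP monotone class has an effectively nowhere dense Gaifman class. That supplement is not part of Theorem~\ref{th:main}, and we have not reproved it.

\end{document}
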